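\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\val}{\mathsf v}
\newcommand{\hy}{\widehat y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
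\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.8cm}
\setlist[itemize,1]{leftmargin=0.8cm}

\begin{document}

\title{Deep divisors and the Krull property of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cluster algebra can be a Krull domain without being equal to its upper cluster algebra.
For a quiver on five vertices and arbitrary geometric coefficients, the cluster algebra is finitely generated and integrally closed, but one of its height-$1$ prime ideals meets every cluster.
This algebra is not Gorenstein, and with principal coefficients its class group is $\Z$.
We then characterize the cluster algebras of full rank that are Krull domains and are closed under the Poisson bracket: they arise from the upper cluster algebra by confining exponents to a rational polyhedral cone.
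For seeds of full rank with a reddening sequence, we prove that a finitely generated cluster algebra equals its upper cluster algebra if and only if it is integrally closed and its canonical class is trivial.
\end{abstract}

\maketitle

\section*{Introduction and summary of results}

Every cluster algebra $A$, in the sense of Fomin--Zelevinsky \cite{FZ1}, is contained in its upper cluster algebra $\cU$, which is the intersection of the Laurent polynomial rings of all clusters.
Berenstein--Fomin--Zelevinsky asked when $A$ is finitely generated and when $A=\cU$, see \cite[Problems 1.23 and 1.25]{BFZ}.
Both questions are closely tied to the multiplicative structure of $A$, whose study was begun by Geiss--Leclerc--Schr\"oer in \cite{GLS}.
Garcia Elsener--Lampe--Smertnig proved in \cite{GELS} that if $A$ is a Krull domain, then its class group $\cC(A)$ is free abelian of finite rank.
They also proved that the Markov cluster algebra is not a Krull domain, and asked for a classification of the cluster algebras that are \cite[Section 8]{GELS}.

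In this paper the base ring $K$ is a field of characteristic zero, cluster algebras are of geometric type, and \emph{frozen variables are invertible}.

Later work on class groups, by Cao--Keller--Qin \cite{CKQ}, Pompili \cite{Pom}, and Pompili--Smertnig \cite{PS}, concerns upper cluster algebras or situations in which $A=\cU$.
Indeed, to our knowledge, all cluster algebras that have been shown to be Krull domains satisfy $A=\cU$.
This is so for locally acyclic cluster algebras by results of Muller \cite{M,M2}, and factoriality of $A$ forces $A=\cU$ by \cite{GLS}.
Moreover, a Krull cluster algebra with $A\ne\cU$ must have a height-$1$ prime ideal that meets every cluster \cite[Lemma 6.1]{GELS}.
We call such an ideal \emph{deep}.
Geometrically, it is a divisor of $\Spec A$ that lies outside all cluster tori, and so consists of deep points in the sense of \cite{BM,CGSS}.
The Markov algebra was handled in \cite{GELS} by showing that it has no such divisor.

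All this suggests that $A$ should be a Krull domain precisely when $A=\cU$ and $\cU$ is a Krull domain.
Our first main result shows that this is false.
Consider the following quiver and its exchange matrix, with the vertices in the order $x,y,z,b,c$.
\begin{equation}\tag{$*$}\label{eq:quiver}
\begin{tikzcd}[row sep=large,column sep=large]
 b \ar[r] & x \ar[r] \ar[dl,"2"] & c \ar[d] \\
 z \ar[u] \ar[rr,"2"'] && y \ar[ul,"2"]
\end{tikzcd}
\qquad\qquad
\begin{bmatrix}
0&-2&2&-1&1\\
2&0&-2&0&-1\\
-2&2&0&1&0\\
1&0&-1&0&0\\
-1&1&0&0&0
\end{bmatrix}
\end{equation}
The ambient Laurent polynomial ring is graded by giving $x$, $y$, $z$ degree $1$ and all other variables degree $0$.

\begin{maintheo}\label{thm:A}
Let $\Sigma$ be a seed, with any number of frozen variables, whose exchange matrix has principal part \eqref{eq:quiver}.
Let $A$ and $\cU$ be its cluster algebra and upper cluster algebra.
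\begin{enumerate}
\item We have $A=\cU_{\ge0}$, and $A$ is generated by ten cluster variables together with the frozen variables and their inverses.
In particular, $A$ is noetherian and integrally closed, and hence a Krull domain.
\item The ideal $\fp=A_{>0}$ is a deep height-$1$ prime ideal, and it is the only one.
Hence $A\ne\cU$, and there is an exact sequence $0\to\Z\to\cC(A)\to\cC(\cU)\to0$.
\item The canonical module of $A$ is isomorphic to $\fp$, and no positive symbolic power of $\fp$ is locally principal.
Hence $A$ is not Gorenstein, and $A$ is not isomorphic to any upper cluster algebra.
\item If $\Sigma$ has principal coefficients, then $\cU$ is factorial and $\cC(A)\cong\Z$.
\end{enumerate}
\end{maintheo}

With principal coefficients, acyclic cluster algebras are factorial \cite[Corollary 5.3]{GELS}, and so are all upper cluster algebras \cite{CKQ}.
In contrast, Theorem~\ref{thm:A} implies that every free abelian group of finite rank is the class group of a noetherian Krull cluster algebra with principal coefficients (Corollary~\ref{cor:ranks}).

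Our second main result shows that the description $A=\cU_{\ge0}$ is an instance of a general pattern.
If the exchange matrix has full rank, then the ambient field carries a Poisson bracket that is log-canonical in every cluster \cite{GSV}, and $\cU$ is closed under it.
We fix such a bracket.
Let $N$ be the total number of exchangeable and frozen variables.
For a cone $C\subseteq\R^N$, write $K[C]$ for the ring of Laurent polynomials in the initial cluster all of whose exponents lie in $C$.

\begin{maintheo}\label{thm:B}
For a seed of full rank, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is a Krull domain and is closed under the Poisson bracket.
\item $A=\cU\cap K[C]$ for a rational polyhedral cone $C\subseteq\R^N$.
\end{enumerate}
\end{maintheo}

The quiver \eqref{eq:quiver} has no reddening sequence.
The existence of such a sequence has long been expected to be related to the equality $A=\cU$, see \cite{Mil}.
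When there is one, we obtain two characterizations of this equality.
The last of them refers only to the abstract $K$-algebra $A$.
It replaces the vanishing of the whole class group, which is the sufficient condition in \cite{GLS}, by the vanishing of a single class.

\begin{maintheo}\label{thm:C}
For a seed of full rank that admits a reddening sequence, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A=\cU$.
\item $A$ is a Krull domain and is closed under the Poisson bracket.
\end{enumerate}
If $A$ is a finitely generated $K$-algebra, they are also equivalent to the following one.
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item $A$ is integrally closed and its canonical class in $\cC(A)$ is trivial.
\end{enumerate}
\end{maintheo}

These results stop short of a complete classification of Krull cluster algebras, because we do not know whether closure under the bracket follows from the Krull property.

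The construction behind Theorem~\ref{thm:A} starts from the grading that Berenstein--Fomin--Zelevinsky used to show $A\ne\cU$ for the Markov quiver.
In that case all cluster variables have degree $1$, so that $A/A_{>0}$ is just $K$.
The two extra vertices in \eqref{eq:quiver} produce enough cluster variables of degree $0$ to turn this point into a divisor.
They do so through an identity from affine type $A_2^{(1)}$ (see \cite{CI}), which expresses the imaginary element of a Kronecker subquiver through a product of two cluster variables.
That no cluster variable has negative degree follows from a theorem of Cao--Li \cite{CL}.

Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:deep} relates deep primes to class groups.
In Section~\ref{sec:markov} we study the Markov quiver with coefficients.
As a by-product we see that the Markov cluster algebra is not completely integrally closed, which answers one half of a question in \cite[Section 6]{GELS}.
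Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} are proved in Sections~\ref{sec:example}, \ref{sec:poisson}, and~\ref{sec:canonical}.
Section~\ref{sec:further} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cluster algebras}\label{ssec:cluster}
A seed $\Sigma$ consists of exchangeable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_N$, and an $N\times n$ integer matrix $B=(b_{ij})$ with skew-symmetrizable principal part.
We assume that no column of $B$ is zero; such a column could be frozen without changing the algebras.
The seed has \emph{full rank} if $B$ has rank $n$.
Put
\[
\cF=K(x_1,\dots,x_N),\qquad D=K[x_{n+1}^{\pm1},\dots,x_N^{\pm1}],\qquad L(\Sigma)=D[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
A \emph{frozen monomial} is a Laurent monomial in the frozen variables.
Write $[a]_+=\max(a,0)$ and $\hy_k=\prod_{i=1}^N x_i^{b_{ik}}$.
Mutation in direction $k$ acts by
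\begin{equation}\label{eq:mut}
x_kx_k'=(1+\hy_k)\prod_{i=1}^N x_i^{[-b_{ik}]_+},\qquad
\hy_k'=\hy_k^{\,-1},\qquad
\hy_j'=\hy_j\,\hy_k^{\,[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\quad(j\ne k),
\end{equation}
see \cite[Proposition 3.9]{FZ4}.
The cluster algebra $A$ is the $D$-algebra generated by the cluster variables, that is, by the exchangeable variables of all seeds mutation-equivalent to $\Sigma$.
The upper cluster algebra is $\cU=\bigcap_{\Sigma'}L(\Sigma')$, taken over the same seeds.
By the Laurent phenomenon, $A\subseteq\cU$, and $L(\Sigma')$ is a localization of both $A$ and $\cU$.
A unit of $\cU$ is a scalar multiple of a Laurent monomial in every cluster, so \eqref{eq:mut} gives $\cU^\times=D^\times$.
In full rank, $\cU$ is the intersection of $n+1$ of the rings $L(\Sigma')$ by \cite[Corollary 1.9]{BFZ}, and is therefore a Krull domain.

We may \emph{rescale} a seed, that is, multiply its exchangeable variables by frozen monomials while keeping the elements $\hy_k\in\cF$ unchanged (compare \cite{Fr}).
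By \eqref{eq:mut}, the rescaled variables and the $\hy_k$ determine all cluster variables up to frozen monomials.
In particular, they determine $A$ and $\cU$.

A row vector $\gamma\in\Z^N$ with $\gamma B=0$ defines a grading of $L(\Sigma)$ in which all $\hy_k$ have degree $0$.
Then all cluster variables are homogeneous, and $A$ and $\cU$ are graded subalgebras.

\subsection{\texorpdfstring{$g$}{g}-vectors}
We use the following known results.

\begin{theo}\label{thm:g}
Let $\Sigma$ be a seed and $\xi$ a cluster variable.
\begin{enumerate}
\item We have $\xi=d\,x_1^{g_1}\cdots x_n^{g_n}F(\hy_1,\dots,\hy_n)$.
Here $d$ is a frozen monomial, $g\in\Z^n$ is the $g$-vector of $\xi$, and the $F$-polynomial $F\in\Z[Y_1,\dots,Y_n]$ has constant term $1$.
\item Setting $Y_j=0$ for all $j\ne k$ in $F$ gives $(1+Y_k)^{[-g_k]_+}$.
\item Let $I\subseteq[1,n]$.
There is a seed obtained from $\Sigma$ by mutations in directions from $I$, and a product of non-negative powers of its variables with indices in $I$, whose $g$-vector agrees with $g$ in the coordinates from $I$.
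\end{enumerate}
\end{theo}

Part (1) is \cite[Corollary 6.3]{FZ4}, with the constant term determined in \cite{DWZ,GHKK}.
Part (2) follows from the description of $\xi$ as a theta function in \cite{GHKK}, since modulo the $Y_j$ with $j\ne k$ the scattering diagram has a single wall, with function $1+Y_k$.
Part (3) is the enough $g$-pairs property, proved in \cite{CL}.

The seed $\Sigma$ admits a \emph{reddening sequence} if some cluster has $g$-vectors $-e_1,\dots,-e_n$ with respect to $\Sigma$.
This property depends only on the mutation class of $\Sigma$, see \cite{M3,GHKK}.

\subsection{Krull domains and valuations}\label{ssec:krull}
Let $R$ be a Krull domain.
For a height-$1$ prime ideal $\fp$, let $\val_\fp$ be the valuation of $R_\fp$.
We need two facts from \cite{Fos}.
First, if $R$ is an intersection of a family of discrete valuation rings of its quotient field, and every nonzero element is a unit in almost all of them, then every $R_\fp$ belongs to the family.
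Second, any intersection $R'$ of some of the rings $R_\fp$ is a Krull domain.
In that case $\cC(R)\to\cC(R')$ is surjective, and its kernel is generated by the classes of the omitted primes (Nagata's Theorem, \cite[Theorem 7.1]{Fos}).

A valuation $\val$ of $\cF$ is \emph{monomial} in $f_1,\dots,f_N\in\cF^\times$ if every nonzero Laurent polynomial $\sum_a\lambda_af^a$ with $\lambda_a\in K$ has value $\min\{\val(f^a)\mid\lambda_a\ne0\}$.

Suppose that $R$ is a finitely generated, integrally closed $K$-algebra with quotient field $\cF$.
A nonzero rational $N$-form $\omega$ has an order $\ord_\fp\omega$ at each height-$1$ prime.
The class of $\dv\omega$ in $\cC(R)$ is the \emph{canonical class}, and the \emph{canonical module} is isomorphic to $\{f\in\cF\mid \ord_\fp(f\omega)\ge0\text{ for all }\fp\}$.
The next lemma is standard.

\begin{lemm}\label{lem:log}
For $f_1,\dots,f_N\in\cF^\times$ we have $\ord_\fp(\dlog f_1\wedge\dots\wedge\dlog f_N)\ge-1$.
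Equality holds if and only if $\val_\fp$ is monomial in $f_1,\dots,f_N$ and does not vanish on all of them.
\end{lemm}

\begin{proof}
A monomial substitution from $\mathrm{GL}_N(\Z)$ changes the form only by a sign.
So we may assume $\val_\fp(f_i)=0$ for $i\ge2$.
Let $\pi$ be a uniformizer and $r=\val_\fp(f_1)$.
Up to a regular form, the given form is $r\dlog\pi\wedge\dlog f_2\wedge\dots\wedge\dlog f_N$.
It has at most a simple pole.
In characteristic zero, it has a pole exactly when $r\ne0$ and the residues of $f_2,\dots,f_N$ are algebraically independent over $K$.
This is the stated condition.
\end{proof}

\section{Deep primes and class groups}\label{sec:deep}

\begin{defi}[Deep primes]
A height-$1$ prime ideal of $A$ is \emph{deep} if it contains an exchangeable variable of every seed.
\end{defi}

Let $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_N$.
By \eqref{eq:mut}, mutation changes $\Omega$ only by a sign (see also \cite{BMRS,GHK}).
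Part (1) of the next proposition is essentially \cite[Lemma 6.1]{GELS}.

\begin{prop}\label{prop:deep}
Suppose that $A$ is a Krull domain.
Then the number $r$ of deep primes is finite, and the following statements hold.
\begin{enumerate}
\item $\cU$ is the intersection of the rings $A_\fp$ for the height-$1$ primes $\fp$ that are not deep.
In particular, $A=\cU$ if and only if $r=0$.
\item There is an exact sequence $0\to\Z^r\to\cC(A)\to\cC(\cU)\to0$, in which $\Z^r$ has the deep primes as a basis.
\item If $A$ is finitely generated, then $\dv\Omega$ is supported on the deep primes.
The canonical class is trivial if and only if $\dv\Omega=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Every deep prime contains $x_1\cdots x_n$, so $r$ is finite.
The primes that are not deep are the contractions of the height-$1$ primes of the localizations $L(\Sigma')$.
Each $L(\Sigma')$ is the intersection of its localizations at these primes, which gives the description of $\cU$.
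If $A=\cU$, the first fact in Section~\ref{ssec:krull} shows that no height-$1$ prime has been omitted.
This proves (1).

If a principal divisor $\dv f$ is supported on the deep primes, then $f\in\cU^\times=D^\times$ by (1), and so $\dv f=0$.
Together with Nagata's Theorem this gives (2).
Since $\Omega$ has neither zeros nor poles on any $\Spec L(\Sigma')$, it also gives (3).
\end{proof}

\begin{rema}\label{rem:upper}
The same argument applies to $\cU$ in place of $A$ and shows that a finitely generated upper cluster algebra has $\dv\Omega=0$.
Its canonical module is therefore free.
\end{rema}

\section{The Markov quiver with coefficients}\label{sec:markov}

Let $R$ be a domain, let $b,c,q\in R^\times$, and grade $R[x^{\pm1},y^{\pm1},z^{\pm1}]$ by total degree.
Consider the polynomials
\[
f_x=by^2+cz^2,\qquad f_y=x^2+cz^2,\qquad f_z=qx^2+by^2.
\]
Let $\mathcal B$ be the set of Laurent polynomials in which, for each $t\in\{x,y,z\}$ and each $r\ge1$, the coefficient of $t^{-r}$ is divisible by $f_t^r$.
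Equivalently, these are the elements that remain Laurent polynomials when any one variable $t$ is replaced by $f_t/t$.
So $\mathcal B$ is a graded subring.
It contains the following elements of degree $0$:
\begin{equation}\label{eq:loops}
X=\frac{qx^2+by^2+qcz^2}{yz},\qquad
Y=\frac{qx^2+by^2+cz^2}{xz},\qquad
Z=\frac{x^2+by^2+cz^2}{xy}.
\end{equation}
For $b=c=q=1$, the ring $\mathcal B$ was computed by Matherne--Muller \cite{MM}.
We need only its non-negative part, but for all values of the parameters.

\begin{lemm}\label{lem:markov}
We have $\mathcal B_{\ge0}=R[x,y,z,X,Y,Z]$.
\end{lemm}

\begin{proof}
Let $f\in\mathcal B$ be homogeneous of degree $d\ge0$, and let $\delta_x,\delta_y,\delta_z\ge0$ be its pole orders in the three variables.
We use induction on their sum; if it is $0$, then $f$ is a polynomial.
Suppose that $\delta=\delta_x>0$ is the largest of the three.
The other two cases are the same, up to factors $q$.

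The coefficient of $x^{-\delta}$ in $f$ is $f_x^\delta h$, where $h\in R[y^{\pm1},z^{\pm1}]$ is homogeneous of degree $d-\delta$.
Let $y^\alpha z^\beta$ occur in $h$.
Neither $y$ nor $z$ divides $f_x$, so
\[
\alpha\ge-\delta_y\ge-\delta,\qquad \beta\ge-\delta_z\ge-\delta,\qquad \alpha+\beta\ge-\delta.
\]
Hence $[-\alpha]_++[-\beta]_+\le\delta$, and we can choose $j\ge[-\alpha]_+$ and $l\ge[-\beta]_+$ with $j+l=\delta$.
The element
\[
Z^jY^ly^{\alpha+j}z^{\beta+l}\in R[x,y,z,X,Y,Z]
\]
has degree $d$, and its lowest term in $x$ is $x^{-\delta}f_x^\delta y^\alpha z^\beta$.
Its pole orders in $y$ and $z$ are at most $\delta_y$ and $\delta_z$.
Subtracting an $R$-linear combination of such elements from $f$ lowers $\delta_x$ and does not raise $\delta_y$ or $\delta_z$.
\end{proof}

\begin{coro}
The coefficient-free Markov cluster algebra $A$ is not completely integrally closed.
Its complete integral closure is $K[x,y,z,X,Y,Z]$, with $b=c=q=1$ in \eqref{eq:loops}.
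\end{coro}

\begin{proof}
All cluster variables have degree $1$.
Hence $A\subseteq\mathcal B_{\ge0}$ and $Z\notin A$.
Alternating mutations at $x$ and $y$ leave $Z$ unchanged and produce cluster variables $s_i$, $i\in\Z$, with $s_0=x$, $s_1=y$, and $s_{i-1}+s_{i+1}=Zs_i$.
So $xZ^j\in A$ for all $j\ge0$.
By symmetry, $X$, $Y$, and $Z$ are all almost integral over $A$.
Finally, $\mathcal B_{\ge0}$ is completely integrally closed, as it is the intersection of four Laurent polynomial rings and a discrete valuation ring.
\end{proof}

\section{A Krull cluster algebra that is not an upper cluster algebra}\label{sec:example}

In this section $\Sigma$ is a seed as in Theorem~\ref{thm:A}, with exchangeable variables $x,y,z,b,c$.
The first three rows of \eqref{eq:quiver} sum to zero, so the grading from the introduction is of the kind described in Section~\ref{ssec:cluster}.

\begin{lemm}\label{lem:nonneg}
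We have $A\subseteq\cU_{\ge0}$.
\end{lemm}

\begin{proof}
By Theorem~\ref{thm:g}(1), the degree of a cluster variable is the sum of the first three coordinates of its $g$-vector.
Mutations in the first three directions preserve the Markov subquiver up to reversal.
In each of them, both exchange monomials have degree $2$, so the first three variables keep degree $1$.
Now apply Theorem~\ref{thm:g}(3) with $I=\{1,2,3\}$.
\end{proof}

\subsection{A symmetry of the seed}
We rescale $z$, $y$, $c$, and $b$, in this order, so that
\begin{equation}\label{eq:normal}
\hy_b=\frac zx,\qquad \hy_c=\frac xy,\qquad \hy_y=\frac{cz^2}{x^2},\qquad \hy_x=\frac{by^2}{cz^2},\qquad \hy_z=\frac{qx^2}{by^2},
\end{equation}
where $q=\hy_x\hy_y\hy_z$ is a frozen monomial.
Then we mutate at $c$, at $x$, and at $y$.
Up to frozen monomials, the new cluster variables are
\begin{equation}\label{eq:three}
c'=\frac{x+y}{c},\qquad x'=\frac{byc'+z^2}{x},\qquad y'=\frac{x'+c'}{y}.
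\end{equation}
By \eqref{eq:mut}, the elements $\hy$ at the five vertices change as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccccc}
 & x & y & z & b & c\\ \hline
\text{after }\mu_c & \dfrac{byc'}{z^2} & \dfrac{z^2}{xc'} & \dfrac{qx^2}{by^2} & \dfrac zx & \dfrac yx\\
\text{after }\mu_x & \dfrac{z^2}{byc'} & \dfrac{x'}{c'} & \dfrac{qbc'^2}{x'^2} & \dfrac{x'}z & \dfrac{yx'}{z^2}\\
\text{after }\mu_y & \dfrac{y'z^2}{bc'^2} & \dfrac{c'}{x'} & \dfrac{qbc'^2}{x'^2} & \dfrac{x'}z & \dfrac{x'^2}{y'z^2}
\end{array}
\]
Let $\varphi$ be the $D$-automorphism of $\cF$ given by
\[
\varphi\colon(x,y,z,b,c)\longmapsto(x',\,z,\,c',\,qy',\,qb).
\]
It sends the elements \eqref{eq:normal} to the corresponding entries in the last row of the table.
Thus it carries the initial seed to the mutated seed, up to rescaling and relabeling.
It follows that $\varphi$ permutes the cluster variables up to frozen monomials, and restricts to graded automorphisms of $A$ and $\cU$.

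For $i\in\Z$ put
\[
t_i=\varphi^i(x),\qquad w_i=\varphi^i(y),\qquad u_i=\varphi^i(b).
\]
Then $z=w_1$, $c'=w_2$, $c=qu_{-1}$, and $y'=q^{-1}u_1$.
Applying powers of $\varphi$ to \eqref{eq:three} yields
\begin{align}
t_i&=qu_{i-1}w_{i+2}-w_i,\label{eq:r1}\\
t_it_{i+1}&=u_iw_iw_{i+2}+w_{i+1}^2,\label{eq:r2}\\
t_i&=q^{-1}u_iw_{i-1}-w_{i+1}.\label{eq:r3}
\end{align}

\begin{lemm}\label{lem:period}
For all $i\in\Z$ we have $w_{i+5}=q^{-3}w_i$ and $u_{i+5}=u_i$.
\end{lemm}

\begin{proof}
Substitute \eqref{eq:r1} for $t_{i+1}$ in \eqref{eq:r2} and then use \eqref{eq:r3}.
This gives
\[
u_i(qt_iw_{i+3}-w_iw_{i+2})=w_{i+1}(t_i+w_{i+1})=q^{-1}u_iw_{i-1}w_{i+1},
\]
and hence
\begin{equation}\label{eq:r4}
q^2t_iw_{i+3}=w_{i-1}w_{i+1}+qw_iw_{i+2}.
\end{equation}
Substituting \eqref{eq:r3} for $t_i$ in \eqref{eq:r2} and then using \eqref{eq:r1} gives
\[
u_i(q^{-1}t_{i+1}w_{i-1}-w_iw_{i+2})=w_{i+1}(t_{i+1}+w_{i+1})=qu_iw_{i+1}w_{i+3}.
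\]
After replacing $i$ by $i-1$, this says that $q^{-1}t_iw_{i-2}$ is also equal to the right side of \eqref{eq:r4}.
Therefore $w_{i-2}=q^3w_{i+3}$.
Now \eqref{eq:r4} shows $t_{i+5}=q^{-3}t_i$, and \eqref{eq:r1} shows $u_{i+5}=u_i$.
\end{proof}

\subsection{Ten generators}
Let
\[
S=D[u_0,\dots,u_4,w_0,\dots,w_4]\subseteq A.
\]
By Lemma~\ref{lem:period}, the algebra $S$ contains all $u_i$ and $w_i$, and $\varphi(S)=S$.
It is graded, with $S_0=D[u_0,\dots,u_4]$, and it is generated over $S_0$ by $S_1$.
By \eqref{eq:r1} it contains $x$, $y$, and $z$.

\begin{lemm}\label{lem:charts}
The elements $X$, $Y$, $Z$ of \eqref{eq:loops} lie in $S_0$.
Moreover, $\cU_d\subseteq S_d[(u_iu_{i+1})^{-1}]$ for all $d\ge0$ and $i\in\Z$.
\end{lemm}

\begin{proof}
From \eqref{eq:three} we get
\[
cy'=\frac{(x+y)(x+by)+cz^2}{xy}=Z+1+b.
\]
So $Z=u_{-1}u_1-u_0-1\in S_0$.
Next, $y'z^2=y'(xx'-byc')=xx'y'-bc'(x'+c')$, and therefore
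\[
x'^2+y'z^2+bc'^2=x'(x'+xy'-bc')=x'c'(cy'-1-b)=x'c'Z.
\]
This identity gives
\[
\varphi(Y)=\frac{q(x'^2+y'z^2+bc'^2)}{x'c'}=qZ,\qquad
\varphi(Z)=\frac{x'^2+q(y'z^2+bc'^2)}{x'z}=\frac{(1-q)x'+qc'Z}{z}.
\]
The first equation shows $Y\in S_0$.
In the second one we use $cx'=by+yZ-x$ and $cc'=x+y$ to obtain
\[
c\,\varphi(Z)=\frac{yZ-(1-q)x}{z}+\frac{qxZ+(1-q)by}{z}=Y+X.
\]
Hence $X\in S_0$.

By \eqref{eq:normal}, the exchange polynomials at $x$, $y$, $z$ are $f_x$, $f_y$, $f_z$, up to frozen monomials.
So $\cU\subseteq\mathcal B$ for $R=D[b^{\pm1},c^{\pm1}]$.
Lemma~\ref{lem:markov} now gives $\cU_d\subseteq S_d[(u_{-1}u_0)^{-1}]$.
The other values of $i$ follow by applying $\varphi$.
\end{proof}

It remains to deal with the locus where all five products $u_iu_{i+1}$ vanish.

\begin{lemm}\label{lem:bad}
The ring $S_0$ has dimension $N-1$.
Let $\fm$ be a maximal ideal of $S_0$ that contains $u_iu_{i+1}$ for all $i$, and let $\cO=(S_0)_\fm$.
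\begin{enumerate}
\item We have $\cO=\bigcap_i\cO[(u_iu_{i+1})^{-1}]$.
\item The $\cO$-module $(S_1)_\fm$ is generated by one of the $w_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
The restriction of $Y$ to $y=0$ is transcendental over $D[b,c]$, whereas $Z$ has a pole along $y=0$.
So $b,c,Y,Z\in S_0$ are algebraically independent over $D$.
On the other hand, $S_0$ lies in the field generated over $D$ by $b$, $c$, $y/x$, $z/x$.
Hence $S_0$ has transcendence degree $4$ over $D$, and $\dim S_0=N-1$.

(1) It follows that $S_0$ is the quotient of the factorial ring $D[T_0,\dots,T_4]$ by a height-$1$ prime ideal.
Thus $S_0$ is a hypersurface ring, and in particular Cohen--Macaulay.
A prime ideal of $D[T_0,\dots,T_4]$ that contains all $T_iT_{i+1}$, with indices modulo $5$, contains at least three of the variables.
So the products $u_iu_{i+1}$ generate an ideal of height at least $2$ in $\cO$.
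This ideal has grade at least $2$, which implies (1).

(2) No two cyclically consecutive $u_i$ lie outside $\fm$.
After shifting indices, we may assume $u_0,u_1,u_3\in\fm$.
Comparing \eqref{eq:r1} and \eqref{eq:r3} gives
\[
w_i-w_{i+1}=qu_{i-1}w_{i+2}-q^{-1}u_iw_{i-1}.
\]
For $i=1,0,2,3$ we obtain the following congruences modulo $\fm S_1$:
\[
w_2\equiv w_1,\qquad
w_0\equiv w_1+qu_4w_2,\qquad
w_3\equiv w_2+q^{-1}u_2w_1,\qquad
w_4\equiv w_3-q^{-2}u_2w_0.
\]
So $w_1$ spans $S_1/\fm S_1$, and Nakayama's Lemma applies.
\end{proof}

\begin{prop}\label{prop:main}
We have $S=A=\cU_{\ge0}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nonneg} it suffices to show $\cU_d\subseteq S_d$ for $d\ge0$.
Let $f\in\cU_d$, and suppose that the ideal $J=\{a\in S_0\mid af\in S_d\}$ is contained in a maximal ideal $\fm$.
By Lemma~\ref{lem:charts}, the ideal $J$ contains a power of each $u_iu_{i+1}$, so Lemma~\ref{lem:bad} applies to $\fm$.
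By its second part, $(S_d)_\fm=\cO w_j^d$ for some $j$.
Hence $f/w_j^d\in\cO[(u_iu_{i+1})^{-1}]$ for all $i$.
By its first part, $f/w_j^d\in\cO$.
Then $f\in(S_d)_\fm$, which contradicts $J\subseteq\fm$.
\end{proof}

\subsection{The deep divisor}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\val$ be the valuation of $\cF$ that assigns to a Laurent polynomial the lowest degree of its terms, and let $V$ be its valuation ring.

(1) This is Proposition~\ref{prop:main}.
The ring $A=\cU\cap V$ is an intersection of integrally closed rings.

(2) The quotient $A/\fp=S_0$ is a domain of dimension $N-1$.
As $A$ is finitely generated of dimension $N$, the prime ideal $\fp$ has height $1$, and $\val_\fp=\val$.
Every cluster consists of homogeneous elements of non-negative degree that generate $\cF$ over $D$.
They cannot all have degree $0$, so $\fp$ is deep.
By Proposition~\ref{prop:deep}(1), the ring $A$ is the intersection of $V$ with the rings $A_\fq$ for the primes $\fq$ that are not deep.
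So there is no further deep prime, by the first fact in Section~\ref{ssec:krull}.
The remaining claims follow from Proposition~\ref{prop:deep}.

(3) The valuation $\val$ is monomial in the initial variables.
Hence $\dv\Omega=-\fp$ by Lemma~\ref{lem:log} and Proposition~\ref{prop:deep}(3), and the canonical module is isomorphic to $\fp$.
The $d$-th symbolic power of $\fp$ is $A_{\ge d}$.
Consider the homomorphism
\[
L(\Sigma)\to K[x^{\pm1},y^{\pm1},z^{\pm1}]/\langle x^2+y^2+z^2\rangle
\]
that sends $b$, $c$, and all frozen variables to $1$.
It sends $X$, $Y$, $Z$ to $0$.
By Lemma~\ref{lem:markov} it therefore maps $A_0$ onto $K$; let $\fm\subseteq A_0$ be the kernel.
For $d\ge1$, the images of $x^d$ and $x^{d-1}y$ are linearly independent over $K$.
Thus $\dim_K A_d/\fm A_d\ge2$, and $A_{\ge d}$ is not principal at the maximal ideal $\fm+\fp$.
The last assertion follows from Remark~\ref{rem:upper}.

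(4) Upper cluster algebras with principal coefficients are factorial by \cite{CKQ}.
Now use (2).
\end{proof}

\begin{exam}
Suppose that there are no frozen variables, so that $q=1$.
Then
\[
M=\frac{x^2+by^2+cz^2}{xyz}=\frac Yy=\frac Zz
\]
has degree $-1$.
It is fixed by $\varphi$, because $\varphi(Y/y)=Z/z$.
So $Mw_i\in A$ for all $i$.
Since the $w_i$ generate $\fp$, the element $M$ has no pole at any other height-$1$ prime.
Hence $M\in\cU\setminus A$.
\end{exam}

\begin{coro}\label{cor:ranks}
For every $r\ge1$ there is a finitely generated, integrally closed cluster algebra $A$ with principal coefficients such that $\cC(A)\cong\Z^r$.
Every nonempty finite subset of $\Z_{\ge2}$ is a set of lengths in $A$, although $\cU$ is factorial.
\end{coro}

\begin{proof}
Take $r$ disjoint copies of \eqref{eq:quiver} with principal coefficients.
Then $A$ is the tensor product over $K$ of $r$ copies of the algebra in Theorem~\ref{thm:A}.
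That algebra and its quotient by $\fp$ are geometrically integral, being subalgebras of Laurent polynomial rings.
As $K$ has characteristic zero, $A$ is integrally closed, and the $r$ copies of $\fp$ extend to distinct deep primes of $A$.

Conversely, a deep prime of $A$ meets every cluster of one of the factors, since clusters of different factors can be combined freely.
By flatness, its contraction to this factor has height $1$, so it is the extension of the corresponding copy of $\fp$.
Since $\cU$ is factorial, Proposition~\ref{prop:deep}(2) gives $\cC(A)\cong\Z^r$.
The claim on sets of lengths follows from \cite[Corollary 3.6]{GELS}.
\end{proof}

\section{Krull cluster algebras closed under the Poisson bracket}\label{sec:poisson}

From now on $\Sigma$ is any seed of full rank.
There is a skew-symmetric matrix $\Lambda=(\lambda_{ij})\in\Q^{N\times N}$ such that $B^{\mathsf T}\Lambda$ consists of an invertible diagonal $n\times n$ block followed by zeros.
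The bracket defined by $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ is log-canonical in every seed \cite{GSV,BZ}.
This means that $\{f,g\}\in\Q fg$ whenever $f$ and $g$ are variables, exchangeable or frozen, of a common seed.
In particular, $\cU$ is closed under the bracket.

\begin{prop}\label{prop:monomial}
Suppose that $A$ is a Krull domain and is closed under the bracket.
Then $\val_\fp$ is monomial in $x_1,\dots,x_N$ for every deep prime $\fp$.
\end{prop}

\begin{proof}
Write $\val=\val_\fp$.
The localization $\cO=A_\fp$ is closed under the bracket.
Let $\pi$ be a uniformizer.

We first show $\{\pi,\cO\}\subseteq\pi\cO$.
The map $\{\pi,-\}$ is a derivation, so it suffices to consider $\{\pi,f\}$ for a cluster variable or frozen variable $f$.
Since $\fp$ is deep, a seed containing $f$ also contains a variable $\xi=\pi^rh$ with $r\ge1$ and $h\in\cO^\times$.
Then $\{\xi,f\}\in\Q\,\xi f\subseteq\pi^r\cO$, whereas
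\[
\{\xi,f\}=r\pi^{r-1}h\{\pi,f\}+\pi^r\{h,f\}.
\]
As $r$ is invertible in $K$, we conclude that $\{\pi,f\}\in\pi\cO$.

Writing elements of $\cF^\times$ as powers of $\pi$ times units, we deduce
\[
\val(\{f,g\})\ge\val(f)+\val(g)\qquad\text{for all }f,g\in\cF^\times.
\]
So the operators $H_i=x_i^{-1}\{x_i,-\}$, for $i\in[1,N]$, do not decrease $\val$.
The operator $H_i$ multiplies $\x^a$ by $(\Lambda a)_i$.
On any finite-dimensional span of monomials, the projections onto its eigenspaces are polynomials in $H_i$.
Therefore these projections do not decrease $\val$ either.

Now let $\gamma\in\Z^N$ with $\gamma B=0$.
The automorphism $x_i\mapsto2^{\gamma_i}x_i$ multiplies each cluster variable by a scalar.
It therefore preserves $A$ and permutes the finitely many deep primes.
Some positive power of it preserves $\val$.
The same argument as before shows that the projections onto the $\gamma$-homogeneous components do not decrease $\val$.

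These projections together separate all monomials.
Indeed, if $\x^a$ and $\x^{a'}$ are not separated, then $a-a'$ lies in $\ker\Lambda$ and in the column space of $B$.
Since $\Lambda B$ is injective, $a=a'$.
Hence every monomial occurring in a Laurent polynomial $f$ has value at least $\val(f)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a)${}\Rightarrow{}$(b):
Let $\fp_1,\dots,\fp_r$ be the deep primes, and put
\[
C=\Big\{\,a\in\R^N\ \Big|\ \sum_{i=1}^N a_i\val_{\fp_j}(x_i)\ge0\text{ for all }j\in[1,r]\,\Big\}.
\]
By Proposition~\ref{prop:deep}(1) we have $A=\cU\cap A_{\fp_1}\cap\dots\cap A_{\fp_r}$.
By Proposition~\ref{prop:monomial}, this intersection is $\cU\cap K[C]$.

(b)${}\Rightarrow{}$(a):
The ring $K[C]$ is the intersection of $L(\Sigma)$ with finitely many discrete valuation rings.
Since $\cU$ is a Krull domain, so is $A$.
Both $\cU$ and $K[C]$ are closed under the bracket, the latter because $\{\x^a,\x^{a'}\}\in\Q\,\x^{a+a'}$.
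\end{proof}

\section{Reddening sequences and the canonical class}\label{sec:canonical}

Suppose that $\Sigma$ has full rank and admits a reddening sequence.
For any seed in the mutation class, Theorem~\ref{thm:g}(1) then provides cluster variables
\begin{equation}\label{eq:red}
z_i=d_i\,x_i^{-1}F_i(\hy_1,\dots,\hy_n)\qquad(i\in[1,n]),
\end{equation}
where $d_i$ is a frozen monomial and $F_i$ has constant term $1$.
The $\hy_k$ are multiplicatively independent, so the monomial $d_ix_i^{-1}$ occurs in $z_i$.

\begin{prop}\label{prop:zero}
Suppose that $K$ is algebraically closed and that $A$ is finitely generated and integrally closed.
Then $\ord_\fp\Omega\ge1$ for every deep prime $\fp$.
\end{prop}

\begin{proof}
Write $\val=\val_\fp$.
This valuation is non-negative on all cluster variables and vanishes on frozen monomials.

\emph{Step 1: in some seed there is an index $k$ with $\val(1+\hy_k)>0$.}
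If not, then $\val(1+\hy_k)=\min(0,\val(\hy_k))$ in every seed.
Let $\val'$ be the monomial valuation that agrees with $\val$ on the initial variables.
It satisfies the same equation, because every $\hy_k$ is a quotient of polynomials with positive coefficients in the initial variables.
By \eqref{eq:mut} and induction, $\val$ and $\val'$ agree on all cluster variables.
Then \eqref{eq:red} gives
\[
0\le\val(z_i)=\val'(z_i)\le-\val(x_i)
\]
for all $i\in[1,n]$.
This is impossible, since $\fp$ is deep.

From now on we work in the seed found in Step 1, and we assume $\ord_\fp\Omega\le0$.

\emph{Step 2: a description of $\val$.}
Choose a basis $\eta,s_2,\dots,s_N$ of the group of Laurent monomials such that $\hy_k=\eta^e$ with $e\ge1$.
Then $\val(\eta)=0$.
The polynomial $1+T^e$ has simple roots.
For exactly one of them, say $\zeta$, the number $\val(\eta-\zeta)$ is positive, and it equals $\val(1+\hy_k)$.
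We have
\[
\dlog(\eta-\zeta)\wedge\dlog s_2\wedge\dots\wedge\dlog s_N=\pm\frac{\eta}{\eta-\zeta}\,\Omega.
\]
The right side has order at most $-\val(\eta-\zeta)$.
By Lemma~\ref{lem:log}, it follows that $\val(1+\hy_k)=1$ and that $\val$ is monomial in $\eta-\zeta,s_2,\dots,s_N$.
In particular, for Laurent polynomials $P_a\in K[\eta^{\pm1}]$,
\begin{equation}\label{eq:min}
\val\Big(\sum_a s^aP_a(\eta)\Big)=\min_a\val\big(s^aP_a(\eta)\big).
\end{equation}

\emph{Step 3: a contradiction.}
Expand $z_i$ as in \eqref{eq:min}.
By full rank, a monomial in $\hy_1,\dots,\hy_n$ is a power of $\eta$ only if it is a power of $\hy_k$.
So, by Theorem~\ref{thm:g}(2), the summand that contains $d_ix_i^{-1}$ is $d_ix_i^{-1}$ if $i\ne k$, and it is $d_kx_k^{-1}(1+\hy_k)$ if $i=k$.
From $\val(z_i)\ge0$ we obtain $\val(x_i)=0$ for $i\ne k$, and $\val(x_k)\le1$.
Since $\fp$ is deep, $\val(x_k)=1$.
But then \eqref{eq:mut} gives $\val(x_k')=0$, and $\fp$ contains no variable of the mutated seed.
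\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (a)${}\Rightarrow{}$(b) holds because $\cU$ is a Krull domain that is closed under the bracket.

(b)${}\Rightarrow{}$(a):
By Theorem~\ref{thm:B} we have $A=\cU\cap K[C]$.
The cone $C$ contains the exponents of all frozen monomials and of $x_1,\dots,x_n$.
By \eqref{eq:red} it also contains those of the monomials $d_ix_i^{-1}$.
Hence $C=\R^N$.

Now suppose that $A$ is finitely generated.
The implication (a)${}\Rightarrow{}$(c) is Remark~\ref{rem:upper}.

(c)${}\Rightarrow{}$(a):
By Proposition~\ref{prop:deep}(3) we have $\dv\Omega=0$.
Let $\overline K$ be an algebraic closure of $K$.
The cluster algebra over $\overline K$ is $\overline A=A\otimes_K\overline K$.
It is again finitely generated and integrally closed with $\dv\Omega=0$, because $K$ has characteristic zero.
By Proposition~\ref{prop:zero} it has no deep primes, so it equals its upper cluster algebra.
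Therefore $\cU\subseteq\overline A\cap\cF=A$.
\end{proof}

\section{Further directions}\label{sec:further}

The following questions are left open.

\begin{itemize}
\item Is every Krull cluster algebra of full rank closed under the Poisson bracket?
If so, Theorem~\ref{thm:B} classifies these algebras, and in the presence of a reddening sequence the Krull property is equivalent to $A=\cU$.
By Proposition~\ref{prop:zero}, a finitely generated counterexample with a reddening sequence would have a deep divisor along which $\Omega$ vanishes.

\item Does the equivalence of (a) and (c) in Theorem~\ref{thm:C} hold without a reddening sequence?
The algebras of Theorem~\ref{thm:A} are consistent with this, since their canonical class has infinite order.

\item Which seeds give rise to deep divisors?
We do not know whether five exchangeable variables are necessary.
Natural candidates arise by attaching vertices to the quivers of once-punctured closed surfaces of higher genus, where all cluster variables also have degree $1$.

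\item We have seen that the Markov cluster algebra is not completely integrally closed.
The other half of the question in \cite{GELS}, whether it is $v$-noetherian, remains open.
\end{itemize}

\end{document}
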